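\documentclass[12pt, a4paper]{amsproc}

\newcommand{\Ni}{{\mathfrak N}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\var}[1]{\mathrm{var}\!\left( #1 \right)}
\newcommand{\Wr}{\,\mathrm{Wr}\,}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Classification Theorem]{\large A Short Proof of the Classification Theorem \\ for Varieties Generated by Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
V.H.~Mikaelian determined when the wreath product of a nilpotent group $A$ of finite exponent and an abelian group $B$ generates the product variety $\var{A}\var{B}$. We give a short elementary proof of his theorem by working directly with laws. Sufficiency follows from one substitution of variables, and necessity from two explicit words. With a few more lines the proof covers nilpotent groups $A$ of arbitrary exponent.
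\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

\noindent
This note gives an elementary proof of V.H.~Mikaelian's criterion \cite{Classification} for the equality
\begin{equation}
\tag{$*$}
\label{main}
\var{A \Wr B} = \var{A} \var{B},
\end{equation}
where $A$ is a nilpotent group of finite exponent and $B$ is an abelian group. Our wreath products are Cartesian; the direct ones generate the same varieties \cite[22.31]{HannaNeumann}. We write $C_n$ for the cyclic group of order $n$, and $C_n^k$, $C_n^\infty$ for its $k$th and its countable direct power. The criterion reads:

\begin{thm}[Mikaelian \cite{Classification}]
\label{Theorem main}
Suppose $A$ is nilpotent of class $c$ and has finite exponent $m$, and $B$ is abelian. Then \eqref{main} holds precisely in the following two cases:
\begin{enumerate}
\item[a)] $B$ does not have finite exponent;
\item[b)] $B$ has finite exponent $n$, and $C_d^c \times C_{n/d}^\infty$ embeds in $B$, where $d$ is the largest divisor of $n$ coprime to $m$.
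\end{enumerate}
\end{thm}

Condition (b) can be read one prime at a time. By Pr\"ufer's theorem, an abelian group $B$ of exponent $n$ is a direct product of cyclic groups of prime power orders. For a prime $q \mid n$ let $r_q$ be the number of factors whose order is the full power of $q$ in $n$. Then
\begin{equation}
\label{top layer}
V_q=\{\, b^{n/q} \mid b \in B \,\}
\end{equation}
is an elementary abelian $q$-group of rank $r_q$. Condition (b) says that every $r_q$ is at least $c$, and that $r_q$ is infinite whenever $q \mid m$.

\vskip2mm
For cyclic groups \eqref{main} was studied by G.~Higman \cite{Higman} and C.H.~Houghton (see \cite{Burns}). G.~Baumslag and the Neumanns \cite{B+3N} proved it for discriminating groups $B$, which includes case (a). R.G.~Burns \cite{Burns} found the basis rank of the product of the variety of all groups of class at most $c$ and exponent dividing $m$ with an abelian variety of coprime exponent. Mikaelian settled the cases of abelian groups \cite{Abelian}, finite groups \cite{Finite} and $p$-groups \cite{Kp} on the way to Theorem~\ref{Theorem main}. His proof, the only one known to us, combines the last two results with an analysis of the critical groups in $\var{A}\var{B}$.

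\vskip2mm
We argue with words instead. Since $A \Wr B$ lies in $\var{A}\var{B}$, the question is whether each of its laws holds in that product. In Section~\ref{Section laws} a law $w$ of $A \Wr B$ is turned into a word $\widehat w$ that vanishes on certain periodic functions with values in $A$, and we must show that it vanishes on all functions. Under (b), every function is a product of pieces any $c$ of which are jointly periodic in the required way, and in a group of class $c$ it is enough to test a word on $c$ variables at a time. Section~\ref{Section deletion} supplies these two facts. For the converse, Section~\ref{Section words} writes down a law of $A \Wr B$ that fails in the product. The proof is assembled in Section~\ref{Section proof}. Section~\ref{Section comparison} compares it with the earlier one and records the origin of its ingredients, and Section~\ref{Section examples} removes the restriction on the exponent of $A$.

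\vskip2mm
Our terminology is that of \cite{HannaNeumann}. We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and longer commutators are left-normed. Elements of $D \Wr H$ are written as $\alpha h$, with $h\in H$ and $\alpha$ in the base group $D^H$, and $\alpha^h(t)=\alpha(th^{-1})$. Besides Pr\"ufer's theorem, the proof uses only the following textbook facts (see \cite{HannaNeumann, Robinson}).
\begin{itemize}
\item Every extension of $D$ by $H$ embeds in $D \Wr H$ (Kaloujnine--Krasner).
\item In any group $E$, commutators of weight $j$ are multiplicative in each entry modulo $\gamma_{j+1}(E)$, and those with entries in a generating set of $E$ generate $\gamma_j(E)/\gamma_{j+1}(E)$.
\item In a nilpotent group the elements of $q$-power order form a normal subgroup for each prime $q$, and every non-trivial normal subgroup meets the centre non-trivially.
\end{itemize}

\section{The laws of $A \Wr B$ and of $\var{A}\var{B}$}
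\label{Section laws}

We begin with the standard evaluation of a word in a wreath product. Let
$$
w = x_{i_1}^{e_1} \cdots x_{i_l}^{e_l}, \qquad e_j=\pm 1,
$$
be a law of $A \Wr B$ in the variables $x_1,\ldots,x_k$, and let $F$ be the free group of $\var{B}$ on these variables. Let $g_j \in F$ be the product of the first $j-1$ letters of $w$ if $e_j=1$, and of the first $j$ letters if $e_j=-1$. For functions $f_1,\ldots,f_k$ from $F$ to any group put
$$
\widehat w(f_1,\ldots,f_k) = f_{i_1}(g_1)^{e_1} \cdots f_{i_l}(g_l)^{e_l}.
$$
Thus $\widehat w$ is a group word whose variables are the symbols $f_i(g)$. We say that a function $f$ on $F$ {\it factors through} a homomorphism $\varphi$ if $f=\alpha\circ\varphi$ for some function $\alpha$.

\begin{lem}
\label{Lemma laws}
For every law $w$ of $A \Wr B$ the following hold.
\begin{enumerate}
\item If $f_1,\ldots,f_k \colon F \to A$ all factor through one homomorphism $F \to B$, then $\widehat w(f_1,\ldots,f_k)=1$.
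\item If $\widehat w$ is a law of $A$, then $w$ is a law of $\var{A}\var{B}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $D\in\var{A}$, $H \in \var{B}$ and elements $\alpha_1h_1,\ldots,\alpha_kh_k$ of $D \Wr H$. Define $\varphi\colon F \to H$ by $\varphi(x_i)=h_i$. In $w(\alpha_1h_1,\ldots,\alpha_kh_k)$ move all the $h_i^{\pm1}$ to the right, where they cancel because $w$ is a law of $B$. What remains is the element of $D^H$ whose value at $t\in H$ is
$$
\widehat w(f_1,\ldots,f_k), \quad \text{where } f_i(g)=\alpha_i\big(t\varphi(g)\big).
$$
Taking $D=A$, $H=B$ and $t=1$ gives (1). If $\widehat w$ is a law of $A$, then it is a law of $D$, and so $w$ is a law of $D \Wr H$. Now (2) follows from the Kaloujnine--Krasner theorem.
\end{proof}

\section{Deletion of variables and an averaging identity}
\label{Section deletion}

Two more lemmas are needed for sufficiency. The first is a form of Higman's deletion argument (see \cite{Higman} and \cite[Chapter 3, Section 3]{HannaNeumann}), and we include its proof.

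\begin{lem}
\label{Lemma deletion}
Let $A$ be nilpotent of class $c$. If a word $v(y_1,\ldots,y_s)$ vanishes on all tuples of elements of $A$ with at most $c$ non-trivial entries, then it is a law of $A$.
\end{lem}

\begin{proof}
We use induction on $s$. There is nothing to prove for $s \le c$, so let $s>c$. Regard $v$ as an element of the free group $E$ of $\var{A}$ on $y_1,\ldots,y_s$. Let $\delta_i$ be the endomorphism of $E$ that kills $y_i$ and fixes the other generators. By induction $\delta_i(v)=1$ for all $i$.

For $j \le c$ the $\delta_i$ induce commuting endomorphisms of the abelian group $\gamma_j(E)/\gamma_{j+1}(E)$. This group is generated by the commutators $[y_{i_1},\ldots,y_{i_j}]$, each of which omits some $y_i$ and so is fixed by $\delta_i$. Hence $(1-\delta_1)\cdots(1-\delta_s)$ annihilates the group. But if $v \in \gamma_j(E)$, this operator fixes the coset of $v$, and therefore $v \in \gamma_{j+1}(E)$. It follows that $v \in \gamma_{c+1}(E)=\{1\}$.
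\end{proof}

The second lemma is an integer-valued variant of the orthogonality of characters.

\begin{lem}
\label{Lemma averaging}
Let $F=Q \times P$ with $Q=C_d^k$, and put $X=\Hom(Q,C_d)$. There are functions $\varepsilon_\chi\colon F \to \Z$, $\chi \in X$, such that $\varepsilon_\chi$ factors through $\chi\times\mathrm{id}\colon F \to C_d \times P$ and
$$
\sum_{\chi \in X} \varepsilon_\chi(t)=
\begin{cases}
d^k & \text{if } t=1,\\
0 & \text{if } t \ne 1.
\end{cases}
$$
\end{lem}

\begin{proof}
For each divisor $e$ of $d$ choose one element of order $e$ in $C_d$. Let $\rho\colon C_d \to \Z$ take the value $\mu(e)$ at that element, where $\mu$ is the M\"obius function, and the value $0$ at the elements not chosen. Then $\rho(1)=1$, and the sum of $\rho$ over a subgroup of order $s>1$ is $\sum_{e \mid s}\mu(e)=0$.

Put $\varepsilon_\chi=\rho\circ\chi$ on $Q$, and $\varepsilon_\chi=0$ outside $Q$. This function factors through $\chi\times\mathrm{id}$. The sum in question is $|X|=d^k$ for $t=1$, and is $0$ for $t\notin Q$. For $1 \ne t \in Q$ the map $\chi \mapsto \chi(t)$ is a homomorphism of $X$ onto a non-trivial subgroup of $C_d$. It takes each of its values equally often, so the sum is again $0$.
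\end{proof}

\section{Two words separating $\var{A \Wr B}$ from $\var{A}\var{B}$}
\label{Section words}

Necessity rests on the next lemma, in which $F_\infty(\var{A})$ is the free group of countable rank in $\var{A}$.

\begin{lem}
\label{Lemma words}
Let $A$ be nilpotent of class $c$, let $B$ be abelian of exponent $n$, and let $q$ be a prime divisor of $n$ for which the group $V_q$ of \eqref{top layer} has finite rank $r$. Then \eqref{main} fails in each of the following cases:
\begin{enumerate}
\item $r<c$;
\item $F_\infty(\var{A})$ has an element of order $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Take variables $x_1,x_2,\ldots$ and $z_1,z_2,\ldots$, and put $y_i=x_i^{n/q}$ and $u_i=z_i^n$. For a word $u$ set $N_0(u)=u$ and
$$
N_s(u)=\prod_{0 \le e_1,\ldots,e_s<q} u^{\,y_1^{e_1}\cdots\, y_s^{e_s}},
$$
with the factors in any fixed order. In case (1) we use the word
\begin{equation}
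\label{word 1}
w_1=[\tau_1,\ldots,\tau_c], \quad \text{where } \tau_i=[\,y_i,\,N_{i-1}(u_i)\,].
\end{equation}
In case (2) the nilpotent group $F_\infty(\var{A})$ has a {\it central} element $v$ of order $q$. In particular, $v$ commutes with a free generator not occurring in it. So $v$ is a word, in $l$ variables say, which is not a law of $A$ and whose values in $A$ are central of order dividing $q$. Here we use
\begin{equation}
\label{word 2}
w_2=N_{r+1}\big(v(u_1,\ldots,u_l)\big).
\end{equation}

\vskip1mm
{\it The chosen word is a law of $A \Wr B$.} Give the variables any values in $A \Wr B$. Then $u_i$ lies in the base group $M=A^B$, and the image $b_i$ of $y_i$ in $B$ lies in $V_q$. Conjugation acts on $M/M'$ and on the centre of $M$ through $B$.

In case (1) the elements $b_1,\ldots,b_c$ of $V_q$ are linearly dependent, so $b_i \in \langle b_1,\ldots,b_{i-1}\rangle$ for some $i\le c$. Modulo $M'$, conjugation by $y_i$ then merely permutes the factors of $N_{i-1}(u_i)$. Thus $\tau_i \in M'$. As all the $\tau_j$ lie in $M$, we get $w_1 \in \gamma_{c+1}(M)=\{1\}$.

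In case (2) the factors of $w_2$ are central in $M$ and have order dividing $q$. The factor indexed by $(e_1,\ldots,e_{r+1})$ depends only on $b_1^{e_1}\cdots b_{r+1}^{e_{r+1}}$. This expression defines a homomorphism $(\Z/q\Z)^{r+1} \to V_q$ with non-trivial kernel, so the size of each fibre is a multiple of $q$. Thus $w_2=1$.

\vskip1mm
{\it The chosen word is not a law of $\var{A}\var{B}$.} This variety contains $A \Wr C_n^\infty$. Let $h_0,h_1,\ldots$ be a basis of $C_n^\infty$, and put $H_s=\langle h_0,\ldots,h_s\rangle$. Given $a_1,a_2,\ldots \in A$, substitute $x_i=h_i$ and $z_i=\alpha_ih_0$, where $\alpha_i(1)=a_i$ and $\alpha_i$ is trivial elsewhere. Then $u_i$ is the function equal to $a_i$ on $H_0$ and trivial outside $H_0$.

If a function $u$ is supported in $H_0$, then $N_s(u)$ is supported in $H_s$. Its value at $1$ is $u(1)$, because $y_1^{e_1}\cdots y_s^{e_s}\in H_0$ only when all the $e_j$ are zero. Since $y_i \notin H_{i-1}$, the function $N_{i-1}(u_i)^{y_i}$ is trivial at $1$, and so $\tau_i(1)=a_i$. In the two cases we therefore have, respectively,
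$$
w_1(1)=[a_1,\ldots,a_c], \qquad w_2(1)=v(a_1,\ldots,a_l),
$$
and these are non-trivial for suitable $a_i$.
\end{proof}

\section{The proof of Theorem~\ref{Theorem main}}
\label{Section proof}

We now put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{Theorem main}]
{\it Sufficiency of (a).} Let $w$ be a law of $A \Wr B$, with the notation of Section~\ref{Section laws}. Here $F$ is free abelian, so some homomorphism $F \to \Z$ is injective on the finite set $\{g_1,\ldots,g_l\}$. Mapping $\Z$ onto a cyclic subgroup of $B$ of infinite or sufficiently large order, we get a homomorphism $\varphi\colon F \to B$ that is still injective on this set. Every function $F \to A$ agrees on this set with one that factors through $\varphi$. By Lemma~\ref{Lemma laws}, $\widehat w$ is a law of $A$, and $w$ is a law of $\var{A}\var{B}$.

\vskip2mm
{\it Necessity.} Suppose $B$ has exponent $n$ and (b) fails. Then for some prime $q \mid n$ either $r_q<c$, or $r_q$ is finite and $q \mid m$. In the latter case $F_\infty(\var{A})$ has an element of order $q$, since its free generators have order $m$. In both cases \eqref{main} fails by Lemma~\ref{Lemma words}.

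\vskip2mm
{\it Sufficiency of (b).} Again let $w$ be a law of $A \Wr B$. Now $F=C_n^k=Q \times P$, where $Q=C_d^k$ and $P=C_{n/d}^k$. Take the functions $\varepsilon_\chi$ of Lemma~\ref{Lemma averaging}. For a tuple $a=(a_{i,g,\chi})$ of elements of $A$, indexed by $1\le i \le k$, $g \in F$ and $\chi \in X$, define $f_i \colon F \to A$ by
\begin{equation}
\label{substitution}
f_i(t)=\prod_{g \in F}\ \prod_{\chi \in X} a_{i,g,\chi}^{\ \varepsilon_\chi(tg^{-1})},
\end{equation}
using fixed orderings of $F$ and $X$. Then $\widehat w(f_1,\ldots,f_k)$ is a group word $v(a)$ in the entries of $a$.

Suppose at most $c$ entries of $a$ are non-trivial, and let $\chi_1,\ldots,\chi_c$ include their third indices. Then all the $f_i$ factor through the homomorphism
$$
(\chi_1,\ldots,\chi_c)\times\mathrm{id}\colon\ Q \times P \longrightarrow C_d^c \times P.
$$
By (b) the group on the right embeds in $B$, so $v(a)=1$ by Lemma~\ref{Lemma laws}\,(1). Lemma~\ref{Lemma deletion} now shows that $v(a)=1$ for {\it every} tuple $a$.

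Choose the entries $a_{i,g,\chi}=a_{i,g}$ to be independent of $\chi$. By Lemma~\ref{Lemma averaging}, formula \eqref{substitution} becomes
\begin{equation}
\label{powers}
f_i(t)=a_{i,t}^{\,d^k}.
\end{equation}
Since $d$ is coprime to $m$, every element of $A$ is a $d^k$th power, so these $f_i$ are arbitrary functions $F \to A$. Hence $\widehat w$ is a law of $A$, and $w$ is a law of $\var{A}\var{B}$ by Lemma~\ref{Lemma laws}\,(2).
\end{proof}

\begin{rem}
The proof explains the shape of condition (b). Averaging over $Q$ costs a factor $|Q|$, which is invertible modulo $m$, and it reduces $Q$ to one cyclic quotient for each of $c$ variables. We cannot divide by $|P|$, so $B$ has to accommodate $P=C_{n/d}^k$ whole, for every $k$. The words $w_1$ and $w_2$ show that neither demand can be weakened.
\end{rem}

\section{Comparison with the earlier proof}
\label{Section comparison}

In \cite{Classification} the sufficiency of (b) is obtained by bounding the rank of a coprime abelian quotient of each critical group in $\var{A}\var{B}$. This uses Gasch\"utz's theorems on the Frattini and Fitting subgroups, Clifford's theorem and a theorem of Oates and Powell \cite[51.37]{HannaNeumann}. Here the substitution \eqref{substitution} takes the place of that analysis. The two arguments have a common root, since Higman's commutator calculus also underlies the Oates--Powell theorem, and Mikaelian remarks that it could be applied to his critical groups directly. Lemma~\ref{Lemma averaging} plays the part of the familiar fact that a finite abelian group acts on an irreducible module through a cyclic quotient. Lemma~\ref{Lemma laws} and our treatment of (a) are the classical discrimination argument of \cite{B+3N}; see \cite[22.42--22.44]{HannaNeumann}.

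For necessity, \cite{Classification} first reduces to one or two primes by means of Sylow and Hall subgroups. A prime dividing both exponents is then handled either by Shield's formula for the class of a nilpotent wreath product \cite{Kp}, or by Baumslag's nilpotency criterion together with Ol'shanskii's theorem on inclusions between product varieties. The other primes are handled by the classification for finite groups \cite{Finite}, which in turn depends on results of Burns and Shmel'kin on verbal wreath products. Lemma~\ref{Lemma words} replaces all of these steps.

That lemma also has precedents. The passage to the subgroup $V_q$ occurs in the argument credited to A.Yu.~Ol'shanskii in \cite[Section 3]{Classification}, and powers of elements $\alpha h$ are used much as our $u_i$ in \cite{Subvariety}. A separating law for one group $A$ of class $2$ and $B=C_2$ is given in \cite[Example 1]{Survey}, following Burns. J.J.~Woeppel \cite{Woeppel} found words separating certain coprime products, with a metabelian first factor of small class, from their proper subvarieties. What we add is the substitution \eqref{substitution} and the words \eqref{word 1} and \eqref{word 2}, which apply to $A$ and $B$ without any preliminary reduction.

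\section{Examples and an extension of the criterion}
\label{Section examples}

In small cases the separating laws are short enough to display.

\begin{ex}
Let $D_4$ be the dihedral group of order $8$, so that $c=2$ and $m=4$. By the proof of Lemma~\ref{Lemma words}, the word
$$
\big[\,[x_1,z_1^3],\ [x_2,\ z_2^3\,(z_2^3)^{x_1}(z_2^3)^{x_1^2}]\,\big]
$$
is a law of $D_4 \Wr C_3$ but not of $\var{D_4}\var{C_3}$. Squares in $D_4$ are central of order at most $2$, so for $q=2$ we may take $v(z)=z^2$. Thus
$$
z^4\,(z^4)^{x_1}(z^4)^{x_2}(z^4)^{x_1x_2}
$$
is a law of $D_4 \Wr C_2$ but not of $\var{D_4}\var{C_2}$.
\end{ex}

The exponent of $A$ was used only twice in Section~\ref{Section proof}: to find an element of order $q$, and to extract $d^k$th roots. This leads to the following extension, which we have not seen in the literature. It answers Problem 1.1 of \cite{Problems} for a nilpotent passive group and an abelian active group.

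\begin{thm}
\label{Theorem extension}
Let $A$ be any nilpotent group of class $c$, and let $\pi$ be the set of primes that are orders of elements of $F_\infty(\var{A})$. For an abelian group $B$, the equality \eqref{main} holds precisely when $B$ does not have finite exponent, or $B$ has finite exponent $n$ and $C_d^c \times C_{n/d}^\infty$ embeds in $B$, where $d$ is the largest divisor of $n$ with no prime factor in $\pi$.
\end{thm}

\begin{proof}
The argument for (a) is unchanged, and necessity follows from Lemma~\ref{Lemma words} as before. The proof of sufficiency for (b) remains valid up to \eqref{powers}. Regard $\widehat w$ as an element of $E=F_\infty(\var{A})$, and let $\eta$ be the endomorphism of $E$ that raises each free generator to the power $e=d^k$. The vanishing of $\widehat w$ on all functions \eqref{powers} means that $\eta(\widehat w)=1$.

On $\gamma_j(E)/\gamma_{j+1}(E)$ the map $\eta$ is raising to the power $e^j$. So if $u$ lies in $\ker\eta \cap \gamma_j(E)$, then $u^{e^j}$ lies in $\ker\eta \cap \gamma_{j+1}(E)$. Applying this for $j=1,\ldots,c$, we see that the order of $\widehat w$ divides a power of $d$. No prime factor of $d$ is in $\pi$, so $\widehat w=1$ in $E$, and Lemma~\ref{Lemma laws}\,(2) finishes the proof.
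\end{proof}

\begin{ex}
The group $F_\infty(\var{A})$ embeds in a Cartesian power of $A$. So if $A$ is torsion-free of class $c$, then $\pi$ is empty, and for $B$ of exponent $n$ the equality \eqref{main} holds if and only if $C_n^c$ embeds in $B$. If $A$ is abelian and not of finite exponent, then $\var{A}=\var{\Z}$, and \eqref{main} holds for every abelian $B$, in agreement with \cite[Theorem 6.1]{Abelian}. On the other hand, $\pi=\{2\}$ for $A=\Z \times D_4$. For this group \eqref{main} fails with every finite abelian $B$ of even order.
\end{ex}

\end{document}
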